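\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tM}{\widetilde M}
\newcommand{\hM}{\widehat M}
\newcommand{\Ldis}{L_{\mathrm{dis}}(\FF)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{A Selberg trace formula for Lie foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

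\begin{abstract}
Consider a Lie foliation of a closed manifold, with structural group $G$ and holonomy group $\Gamma$. Its Lefschetz distribution is the supertrace of the action of $G$ on the reduced leafwise cohomology. \'Alvarez L\'opez and Kordyukov computed it near the identity, and wherever the action can be represented with leafwise simple fixed points. We compute it on the whole of $G$, with no hypothesis. It is a locally finite sum of orbital integrals, indexed by the conjugacy classes of $\Gamma$, whose coefficients are volumes of integral fixed point cycles. Although $\Gamma$ may be dense, the elements that contribute behave like those of a uniform lattice. We also prove a fixed point formula under a generic condition, and we disprove, in every codimension greater than one, the conjecture of the same authors on the traces in each degree.
\end{abstract}

\maketitle
\tableofcontents

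\section{Introduction}

Let $M$ be a closed connected manifold carrying a Lie foliation $\FF$ of dimension $p$ and codimension $q$. Thus there are a simply connected Lie group $G$, a subgroup $\Gamma\subset G$, a regular covering $\pi:\tM\to M$ with group $\Gamma$, and a $\Gamma$-equivariant fiber bundle $D:\tM\to G$ whose fibers are mapped diffeomorphically onto the leaves \cite{Fedida}. The holonomy group $\Gamma$ need not be discrete; it is dense when the leaves are dense. We do not assume that $\FF$ is orientable. Fix a left invariant volume form $\Lambda$ on $G$. It defines a Haar measure $dg$, and a transverse volume form $\omega_\Lambda$ on $M$.

\'Alvarez L\'opez and Kordyukov \cite{AK} attach to every $g\in G$ a leafwise homotopy class $\Phi_g$ of foliated diffeomorphisms of $M$. In this way $G$ acts on the reduced leafwise cohomology $\overline H(\FF)$, whose dimension may be infinite. A \emph{local representation} on an open set $O\subset G$ is a smooth map $\phi:M\times O\to M$ with $\phi_g=\phi(\cdot,g)\in\Phi_g$. Let $\Pi$ be the orthogonal projection onto the leafwise harmonic forms for a bundle-like metric. For $f\in C_c^\infty(O)$, put
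\[
A_f=\int_Of(g)\,\phi_g^*\,dg\;.
\]
By \cite[Proposition~1.1 and Section~7]{AK}, the operator $A_f\Pi$ is of trace class, and its traces in degree $i$ define a distribution $\Tr^i_{\mathrm{dis}}(\FF)$ on $G$, independent of $\phi$. Their alternating sum is the \emph{Lefschetz distribution}:
\begin{equation}\label{e:def}
\langle\Ldis,f\rangle=\Tr^s(A_f\Pi)\;.
\end{equation}

Two local formulas for $\Ldis$ are proved in \cite[Theorems~1.2 and~1.3]{AK}. Near the identity $e$, it equals $\chi_\Lambda(\FF)\,\delta_e$, where $\chi_\Lambda(\FF)$ is the Euler characteristic of Connes \cite{Connes}. On $O$, it is an integral over the fixed points of $\phi$, provided that all of them are \emph{leafwise simple}; that is, $\id-\phi_{g*}$ is invertible on $T_x\FF$ whenever $\phi_g(x)=x$. That paper leaves open the problem of replacing simplicity by a condition that can always be achieved. Simplicity itself cannot always be achieved (Section~\ref{ss:nonsimple}).

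Our first aim is a global formula that requires no condition. For $\gamma\in\Gamma$, let $G_\gamma$ and $\Gamma_\gamma$ be its centralizers in $G$ and $\Gamma$, let $d=\dim G_\gamma$, and set
\[
M_\gamma=\Gamma_\gamma\backslash D^{-1}(G_\gamma)\;.
\]
This manifold has dimension $p+d$, and may be noncompact. A left invariant volume form $\Lambda_\gamma$ on $G_\gamma$, with measure $dz$, induces a closed $d$-form $\omega_\gamma$ on $M_\gamma$. Any $\varphi\in\Phi_\gamma$ has a canonical lift $\tilde\varphi$ to $\tM$, and the equation $\tilde\varphi(x)=\gamma x$ defines a compact subset of $M_\gamma$. However degenerate this set is, it carries a \emph{fixed point class} $\ell_\gamma\in H_d(M_\gamma;\Z)$, which does not depend on $\varphi$ (Section~\ref{s:classes}). Let
\[
a(\gamma)=\int_{\ell_\gamma}\omega_\gamma\;,
\]
and call $\gamma$ \emph{essential} if $a(\gamma)\ne0$. We will see that $G_\gamma$ is then unimodular. So there is a unique measure $d\dot b$ on $G_\gamma\backslash G$ with
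\[
\int_Gv(g)\,dg=\int_{G_\gamma\backslash G}\int_{G_\gamma}v(zb)\,dz\,d\dot b\;,\qquad v\in C_c(G)\;.
\]

\begin{thm}[Selberg trace formula]\label{t:Selberg}
For every Lie foliation on a closed connected manifold and every $f\in C_c^\infty(G)$,
\[
\langle\Ldis,f\rangle=\sum_{[\gamma]}a(\gamma)\int_{G_\gamma\backslash G}f(b^{-1}\gamma b)\,d\dot b\;,
\]
where $[\gamma]$ runs over the essential conjugacy classes of $\Gamma$. The integrands are compactly supported, and only finitely many of them are nonzero. In particular, $\Ldis$ is a signed Radon measure.
\end{thm}

If $p=0$, then $M=\Gamma\backslash G$ and $a(\gamma)=\vol(\Gamma_\gamma\backslash G_\gamma)$, so this is the formula of Selberg \cite{Selberg}. In general $a(e)=\chi_\Lambda(\FF)$, and the identity term gives the Gauss--Bonnet theorem of \cite{AK}.

Our second aim is to find which elements can contribute. They have the familiar properties of the elements of a uniform lattice, even when $\Gamma$ contains no such lattice.

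\begin{thm}\label{t:essential}
Let $\gamma\in\Gamma$ be essential. Then:
\begin{itemize}
\item[(i)] $G_\gamma$ is unimodular;
\item[(ii)] $\overline{\Gamma_\gamma}\backslash G_\gamma$ is compact;
\item[(iii)] the conjugacy class of $\gamma$ in $G$ is closed;
\item[(iv)] the cyclic group $\langle\gamma\rangle$ is discrete in $G$; and
\item[(v)] if $G_\gamma$ is connected and abelian, then $a(\gamma)$ is a rational linear combination of covolumes of uniform lattices of $G_\gamma$ that contain $\gamma$ and are contained in $\Gamma$.
\end{itemize}
\end{thm}

For instance, let $G=\operatorname{SL}_2(\C)$. Then parabolic elements and elliptic elements of infinite order never contribute, and the coefficient of a loxodromic element is a rational multiple of $\vol(\langle\gamma\rangle\backslash G_\gamma)$. For compact groups, Theorems~\ref{t:Selberg} and~\ref{t:essential}-(iv) give the following.

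\begin{cor}\label{c:compact}
If $G$ is compact, then $\Ldis$ is a finite linear combination of orbital integrals of elements of finite order. If moreover $\Gamma$ is torsion free, then $\Ldis=\chi_\Lambda(\FF)\,\delta_e$ on the whole of $G$.
\end{cor}

Our third aim is to solve the problem of \cite{AK} in its local form. Call a local representation $\phi$ \emph{transverse} if the map $(x,g)\mapsto(\phi_g(x),x)$ is transverse to the diagonal of $M\times M$. Then
\[
\Fix(\phi)=\{(x,g)\in M\times O\mid\phi_g(x)=x\}
\]
is a manifold of dimension $q$. Let $\pr_1$ and $\pr_2$ be its projections to $M$ and $O$, and let
\[
\epsilon(x,g)=\sign\det(\id-\phi_{g*}:T_x\FF\to T_x\FF)\in\{-1,0,1\}\;.
\]
This is the classical Lefschetz sign; the one printed in \cite{AK} differs from it by $(-1)^p$.

\begin{thm}[Generic Lefschetz trace formula]\label{t:generic}
Every local representation on $O$ can be $C^\infty$ approximated by transverse local representations on $O$. If $\phi$ is transverse, then
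\[
\Ldis=\pr_{2*}\bigl(\epsilon\cdot|\pr_1^*\omega_\Lambda|\bigr)\quad\text{on $O$}\;.
\]
\end{thm}

A representation with leafwise simple fixed points is transverse, so this contains \cite[Theorem~1.3]{AK}.

One may ask whether the Gauss--Bonnet term splits by degrees. It is conjectured in \cite[Conjecture~1.7]{AK} that, if $q>0$ and the leaves are dense, then $\Tr^i_{\mathrm{dis}}(\FF)-\beta^i_\Lambda(\FF)\,\delta_e$ is smooth near $e$, where $\beta^i_\Lambda(\FF)$ is the Betti number of Connes. This is false.

\begin{prop}\label{p:conjecture}
For every $q\ge2$, there is a Lie $\R^q$-foliation of dimension $3$, with dense leaves, such that the singular support of $\Tr^1_{\mathrm{dis}}(\FF)$ contains a hyperplane through the origin.
\end{prop}

We do not decide the conjecture in codimension one.

The closest earlier work is \cite{AK}. Besides the results recalled above, it identifies $\Ldis$ locally with a measured Lefschetz number of Heitsch and Lazarov \cite{HL}, and deduces that it is supported in a union of conjugacy classes. It also obtains formulas of Selberg type for two families of examples with simple fixed points \cite[Sections~10.3 and~10.4]{AK}. The codimension one case is treated in \cite{Lazarov,DS,AK02}, and it is extended in \cite{AKL} to flows that preserve some leaves. A Hopf formula and an index theorem for Riemannian foliations are proved in \cite{Mumken}.

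Our proof replaces the heat kernel by a Thom form of the diagonal, as in the classical proof of the Lefschetz theorem \cite{BT}, and then uses Selberg's unfolding. The classes $\ell_\gamma$ combine Nielsen's fixed point classes with the parametrized index of Dold \cite{Dold}. For flows, such invariants and their circle symmetry go back to Fuller \cite{Fuller} and to Geoghegan and Nicas \cite{GN}. Theorem~\ref{t:essential}-(iv) is an analogue of the theorem of Bass on traces of idempotents over linear groups \cite{Bass}; circle symmetry, in the form of cyclic homology, was applied to that problem by Eckmann \cite{Eckmann}.

\section{The structural transverse action}\label{s:action}

We recall the construction of \cite[Section~4]{AK}. Fix a bundle-like metric on $M$, and lift it to $\tM$, with distance function $\dist$. Vectors orthogonal to the leaves are called horizontal. Given a path $\sigma$ in $G$ from $e$ to $g$, send each $x\in\tM$ to the end point of the horizontal lift of $t\mapsto D(x)\sigma(t)$ that starts at $x$. This diffeomorphism commutes with $\Gamma$, and so it induces a foliated diffeomorphism of $M$. Because $G$ is simply connected, its smooth leafwise homotopy class $\Phi_g$ depends only on $g$. We have $\Phi_{gh}=\Phi_h\circ\Phi_g$, and there are local representations around every point of $G$.

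Let $\fg$ be the Lie algebra of left invariant vector fields on $G$. By construction, the time one map of the horizontal lift of any $X\in\fg$ represents $\Phi_{\exp X}$.

\begin{lem}\label{l:lift}
Every $\varphi\in\Phi_g$ has a unique lift $\tilde\varphi$ to $\tM$ such that
\begin{equation}\label{e:lift}
D(\tilde\varphi x)=D(x)\,g\;,\qquad\tilde\varphi(\delta x)=\delta\tilde\varphi(x)\quad(\delta\in\Gamma)\;.
\end{equation}
The lifts of two elements of $\Phi_g$ are homotopic through maps satisfying~\eqref{e:lift}. For a local representation $\phi$, the point $\tilde\phi_g(x)$ depends smoothly on $(x,g)$.
\end{lem}

\begin{proof}
The diffeomorphisms constructed above satisfy~\eqref{e:lift}. Lift a leafwise homotopy, starting from a map that satisfies~\eqref{e:lift}. The lifted homotopy is equivariant by uniqueness of path lifting. Along the track of $x$, the map $D$ takes values in the countable set $\Gamma D(x)g$, and hence it is constant. This gives existence and the homotopies. Uniqueness holds because $\Gamma$ acts freely on $G$.

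If $\psi$ is a local smooth lift of $(x,g)\mapsto\phi_g(\pi x)$, then $D(\psi(x,g))(D(x)g)^{-1}$ lies in $\Gamma$, and so it is locally constant. This gives the last assertion.
\end{proof}

Let $\Gamma$ act on $\Gamma\times\tM$ by $\delta(\gamma,x)=(\delta\gamma\delta^{-1},\delta x)$, and let $\hM$ be the quotient. It is a covering space of $M$, with one component $\hM_\gamma\cong\Gamma_\gamma\backslash\tM$ for each conjugacy class of $\Gamma$. The map
\[
c:\hM\to G\;,\qquad c[\gamma,x]=D(x)^{-1}\gamma D(x)\;,
\]
is constant on the leaves. For $b\in G$, the fiber of $c|_{\hM_\gamma}$ over $b^{-1}\gamma b$ is the properly embedded submanifold
\[
M_{\gamma,b}=\Gamma_\gamma\backslash D^{-1}(G_\gamma b)\;.
\]
Thus $M_{\gamma,e}=M_\gamma$.

\begin{lem}\label{l:proper}
The function $[\gamma,x]\mapsto\dist(x,\gamma x)$ is proper on $\hM$.
\end{lem}

\begin{proof}
We can take $x$ in a fixed compact set that projects onto $M$. Then a bound on $\dist(x,\gamma x)$ leaves finitely many possibilities for $\gamma$.
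\end{proof}

\section{Fixed point classes}\label{s:classes}

\subsection{The Thom class of the diagonal}\label{ss:Thom}

The holonomy groupoid of $\FF$ is the manifold
\[
\fG=\Gamma\backslash\{(x,y)\in\tM\times\tM\mid D(x)=D(y)\}\;.
\]
Its diagonal $\Delta_M\cong M$ is compact and has codimension $p$. Using the exponential maps of the leaves, $v\mapsto(x,\exp_xv)$ identifies a disk bundle of $T\FF$ with a tubular neighborhood of $\Delta_M$.

Let $o$ be the orientation local system of $T\FF$, pulled back to $\fG$ by the second projection. Let $u\in H^p(\fG,\fG\setminus\Delta_M;o)$ be the integral Thom class. For each leaf $L$ and $x\in L$, its restriction to $\{x\}\times L$ is the canonical generator at $x$. Represent it by a \emph{Thom form}: a closed $o$-valued $p$-form $U$, compactly supported in the tubular neighborhood, with $\int_{y\in L}U(x,y)=1$.

Let $j:N\to\fG$ be a smooth map with $j^{-1}(\Delta_M)$ compact, and suppose that $j^*o$ is identified with the orientation system of $N$. Then $j^*u$ has a Poincar\'e dual $\ell(j)\in H_{\dim N-p}(N;\Z)$. We use the following standard properties; see \cite{BT,Dold}.
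\begin{itemize}
\item[(F.1)] $\ell(j)$ is unchanged by homotopies $j_t$ such that the sets $j_t^{-1}(\Delta_M)$ stay in a compact set. It can be computed in any open neighborhood of $j^{-1}(\Delta_M)$. If $r$ is an $n$-fold covering of $N$, then $r_*\ell(j\circ r)=n\,\ell(j)$.
\item[(F.2)] If $j$ is proper, then $\int_{\ell(j)}\alpha=\int_N\alpha\wedge j^*U$ for every closed form $\alpha$ of degree $\dim N-p$. This fixes our sign convention.
\item[(F.3)] If $j$ is transverse to $\Delta_M$, then $j^{-1}(\Delta_M)$ is a closed oriented manifold that represents $\ell(j)$.
\end{itemize}

\subsection{Definition and invariance}

Let $D_b:D^{-1}(G_\gamma b)\to G_\gamma$ be given by $D_b(x)=D(x)b^{-1}$. The form $D_b^*\Lambda_\gamma$ descends to a closed form $\omega_{\gamma,b}$ on $M_{\gamma,b}$, and $\omega_{\gamma,e}=\omega_\gamma$. This is a transverse volume form for the leaves contained in $M_{\gamma,b}$. Putting the transverse directions first, it identifies the orientation systems of $M_{\gamma,b}$ and $T\FF$. The same convention is used on $\hM$, with the lift of $\omega_\Lambda$.

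For $\varphi\in\Phi_{b^{-1}\gamma b}$, the map $\gamma^{-1}\tilde\varphi$ commutes with $\Gamma_\gamma$ and preserves every fiber of $D$ over $G_\gamma b$, by~\eqref{e:lift}. So we can define
\[
j_\varphi:M_{\gamma,b}\to\fG\;,\qquad j_\varphi[x]=[\gamma^{-1}\tilde\varphi x,x]\;.
\]
For a local representation $\phi$ on $O$, these maps combine into the smooth map
\[
J:c^{-1}(O)\to\fG\;,\qquad J[\gamma,x]=[\gamma^{-1}\tilde\phi_{c[\gamma,x]}x,\,x]\;.
\]

\begin{lem}\label{l:J}
The maps $j_\varphi$ and $(J,c):c^{-1}(O)\to\fG\times O$ are proper. The class $\ell_{\gamma,b}=\ell(j_\varphi)\in H_d(M_{\gamma,b};\Z)$ is independent of $\varphi$.
\end{lem}

\begin{proof}
We have
\[
\dist(x,\gamma x)\le\dist(x,\tilde\varphi x)+\dist(\gamma^{-1}\tilde\varphi x,x)\;.
\]
The first term on the right is $\Gamma$-invariant, and so it is bounded, uniformly in any compact family of equivariant maps. The second term is a continuous function of $j_\varphi[x]$. Hence properness follows from Lemma~\ref{l:proper}. The same argument applies to the homotopies of Lemma~\ref{l:lift}, and (F.1) gives the last assertion.
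\end{proof}

The class of the introduction is $\ell_\gamma=\ell_{\gamma,e}$. By (F.2), any single $\varphi\in\Phi_\gamma$ computes the coefficient:
\begin{equation}\label{e:a}
a(\gamma)=\int_{M_\gamma}\omega_\gamma\wedge j_\varphi^*U\;.
\end{equation}
For $\gamma=e$ and $\varphi=\id$, the form $j_\varphi^*U$ represents the Euler class of $T\FF$. So $a(e)=\chi_\Lambda(\FF)$ by the index theorem of \cite{Connes}.

More generally, for $v\in C^\infty(\overline{\Gamma_\gamma}\backslash G_\gamma)$, the form $(v\circ D_b)\,\omega_{\gamma,b}$ is closed, since it comes from a form of top degree on $G_\gamma$. Set
\[
\mu_b(v)=\int_{\ell_{\gamma,b}}(v\circ D_b)\,\omega_{\gamma,b}\;.
\]
By (F.2), $\mu_b$ is a compactly supported signed measure on $\overline{\Gamma_\gamma}\backslash G_\gamma$.

\begin{prop}\label{p:invariance}
We have $\mu_b=\mu_e$ for all $b\in G$. In particular, $\int_{\ell_{\gamma,b}}\omega_{\gamma,b}=a(\gamma)$.
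\end{prop}

\begin{proof}
Take $\beta\in\Phi_b$ and $\varphi\in\Phi_\gamma$. Then $\beta\varphi\beta^{-1}\in\Phi_{b^{-1}\gamma b}$. The lift $\tilde\beta$ satisfies $D_b\circ\tilde\beta=D$ and induces a diffeomorphism $M_\gamma\to M_{\gamma,b}$. Moreover
\[
j_{\beta\varphi\beta^{-1}}\circ\tilde\beta=(\tilde\beta\times\tilde\beta)\circ j_\varphi\;.
\]
The diffeomorphism $\tilde\beta\times\tilde\beta$ of $(\fG,\Delta_M)$ preserves $u$, when $o$ is transported by $\beta_*$. So $\tilde\beta_*\ell_\gamma=\ell_{\gamma,b}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:essential}-(i),(ii)]
Let $\fg_\gamma$ be the Lie algebra of $G_\gamma$. For $z\in G_\gamma$, put $m(z)=\det(\Ad_z|_{\fg_\gamma})$. Then $M_{\gamma,z}=M_\gamma$, with the same maps $j_\varphi$, and $\omega_{\gamma,z}=m(z)\,\omega_\gamma$. Our orientation convention gives $\ell_{\gamma,z}=\sign m(z)\cdot\ell_\gamma$. So Proposition~\ref{p:invariance} yields
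\[
\mu_e(v)=|m(z)|\,\mu_e\bigl(v(\cdot\,z^{-1})\bigr)\;.
\]
Since $\mu_e(1)=a(\gamma)\ne0$, we get $|m(z)|=1$, which is~(i). Thus $\mu_e$ is a nonzero right invariant measure. Its support is compact, and it must be the whole of $\overline{\Gamma_\gamma}\backslash G_\gamma$. This is~(ii).
\end{proof}

\section{An integral formula for the Lefschetz distribution}

\subsection{Supertraces of smoothing cochain maps}

Let $(\Omega(\FF),d_\FF)$ be the leafwise de~Rham complex, $\delta_\FF$ the formal adjoint of $d_\FF$, and $\Delta_\FF$ the leafwise Laplacian. We use the following facts from \cite{AK01}; see also \cite[Section~5]{AK}. The operator $\Delta_\FF$ is essentially self-adjoint in the $L^2$ completion of $\Omega(\FF)$, and $\Pi$ is the projection onto the kernel of its closure. Both $e^{-t\Delta_\FF}$ and $\Pi$ preserve $\Omega(\FF)$. On that space, $e^{-t\Delta_\FF}$ commutes with $d_\FF$ and $\delta_\FF$, and $d_\FF\Pi=\Pi d_\FF=0$.

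The next lemma is the usual McKean--Singer argument.

\begin{lem}\label{l:Hopf}
If $B$ is a smoothing operator in $\Omega(\FF)$ that preserves degrees and commutes with $d_\FF$, then $\Tr^sB=\Tr^s(\Pi B\Pi)$.
\end{lem}

\begin{proof}
Let $E=e^{-t\Delta_\FF/2}$ with $t>0$. The operators $d_\FF E$, $\delta_\FF E$ and $d_\FF\delta_\FF E$ are bounded, and $B$ is of trace class. Therefore
\begin{align*}
\Tr^s(Bd_\FF\delta_\FF E^2)&=\Tr^s(EBd_\FF\delta_\FF E)=\Tr^s\bigl((d_\FF E)B(\delta_\FF E)\bigr)\\
&=-\Tr^s(B\delta_\FF d_\FF E^2)\;.
\end{align*}
So $\Tr^s(Be^{-t\Delta_\FF})$ has zero derivative. The heat operator converges strongly to $\id$ as $t\to0$, and to $\Pi$ as $t\to\infty$. Hence $\Tr^sB=\Tr^s(B\Pi)=\Tr^s(\Pi B\Pi)$.
\end{proof}

\subsection{Regularization by a Thom form}

Define $K:\Omega(\FF)\to\Omega(\FF)$ by
\[
(K\alpha)(x)=\int_{y\in L_x}\alpha(y)\wedge U(x,y)\;,
\]
where $L_x$ is the leaf through $x$. As in \cite{BT}, the differentials $dy$ are moved to the right before integrating.

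\begin{lem}\label{l:K}
There is an operator $H$ in $\Omega(\FF)$ with $K-\id=d_\FF H+Hd_\FF$.
\end{lem}

\begin{proof}
Consider $U$ as a form on the bundle $\rho:T\FF\to M$, which is foliated by the tangent bundles of the leaves. The maps $e_t(v)=\exp(tv)$ form a leafwise homotopy. So $e_1^*-e_0^*=dh+hd$ on leafwise forms, where $h$ is the usual homotopy operator. We have $K\alpha=\rho_*(e_1^*\alpha\wedge U)$ and $\alpha=\rho_*(e_0^*\alpha\wedge U)$. Since $U$ is closed and $\rho_*$ commutes with the leafwise differentials, we can take $H\alpha=\rho_*(h\alpha\wedge U)$.
\end{proof}

\begin{lem}\label{l:kernel}
Let $L$ be a $p$-manifold, and let $\kappa$ be a $p$-form on $L\times L$ with values in the orientation bundle of the second factor. Consider the Schwartz kernel of $\alpha\mapsto\int_y\alpha(y)\wedge\kappa(\cdot,y)$. Its supertrace on the diagonal is the density given by the restriction of $\kappa$ to the diagonal.
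\end{lem}

\begin{proof}
In local coordinates, a term $k\,dx^I\wedge dy^{I'}$ of $\kappa$ contributes to either density only if $I'$ is the complement of $I$. In that case, write $dy^I\wedge dy^{I'}=s\,dy^1\wedge\dots\wedge dy^p$, with $s=\pm1$. The kernel sends $dy^I$ to $(-1)^{|I|}sk\,dx^I$, and it vanishes on the other basic monomials. So both densities equal $sk\,|dx^1\cdots dx^p|$.
\end{proof}

\begin{prop}\label{p:integral}
For any local representation $\phi$ on $O$, any Thom form $U$ and any $f\in C_c^\infty(O)$,
\begin{equation}\label{e:integral}
\langle\Ldis,f\rangle=\int_{c^{-1}(O)}(f\circ c)\,\omega_\Lambda\wedge J^*U\;.
\end{equation}
The integrand is compactly supported.
\end{prop}

\begin{proof}
The last assertion follows from Lemma~\ref{l:J}. Let $B=A_fK$, and identify $\Omega(\FF)$ with the $\Gamma$-invariant leafwise forms on $\tM$. Then
\[
(B\alpha)(x)=\int_Of(g)\int_{y\in D^{-1}(D(x)g)}\alpha(y)\wedge\bigl((\tilde\phi_g\times\id)^*U\bigr)(x,y)\;dg\;.
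\]
Since $dg$ is left invariant, this is an integral over $y\in\tM$, with transverse measure $|\omega_\Lambda|$ and $g=D(x)^{-1}D(y)$. Its kernel is smooth on $\tM\times\tM$, $\Gamma$-invariant, and supported within bounded distance of the diagonal. So $B$ is a smoothing operator on $M$. Its kernel at $(\pi x,\pi x)$ is the sum of the contributions of the points $(x,\gamma x)$, $\gamma\in\Gamma$.

For such a point we have $g=c[\gamma,x]$, which is constant along the leaf through $x$. By the $\Gamma$-invariance of $U$, the contribution along this leaf is $f(g)$ times the kernel defined by $(\gamma^{-1}\tilde\phi_g\times\id)^*U$. By Lemma~\ref{l:kernel}, its supertrace is $f(g)$ times the restriction of $J^*U$ to the leaf. Summing over $\gamma$ and integrating over $M$, we find that $\Tr^sB$ is the right hand side of~\eqref{e:integral}.

On the other hand, $A_f$ commutes with $d_\FF$. By Lemma~\ref{l:K}, so does $B$, and
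\[
\Pi B\Pi=\Pi A_f\Pi+\Pi d_\FF A_fH\Pi+\Pi A_fHd_\FF\Pi=\Pi A_f\Pi
\]
on $\Omega(\FF)$, and hence on its completion. Lemma~\ref{l:Hopf} and~\eqref{e:def} now give $\Tr^sB=\langle\Ldis,f\rangle$.
\end{proof}

\section{The Selberg trace formula}

\begin{lem}\label{l:finite}
If $\gamma$ is essential, then the map $G_\gamma\backslash G\to G$, $G_\gamma b\mapsto b^{-1}\gamma b$, is proper. Up to conjugation in $\Gamma$, only finitely many essential elements have a $G$-conjugate in a given compact set $C\subset G$.
\end{lem}

\begin{proof}
We can assume that $C$ lies in the domain $O$ of a local representation. The set $S=J^{-1}(\Delta_M)\cap c^{-1}(C)$ is compact by Lemma~\ref{l:J}. Suppose that $\gamma$ is essential and $b^{-1}\gamma b\in C$. Then $\ell_{\gamma,b}\ne0$ by Proposition~\ref{p:invariance}, and so $S$ meets $M_{\gamma,b}$. Thus the preimage of $C$ in $G_\gamma\backslash G$ is the image of the compact set $S\cap\hM_\gamma$ by $x\mapsto G_\gamma D(x)$. Finally, $S$ meets only finitely many components of $\hM$.
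\end{proof}

This proves Theorem~\ref{t:essential}-(iii) and the finiteness assertions of Theorem~\ref{t:Selberg}.

\begin{lem}\label{l:orbital}
The part of the integral~\eqref{e:integral} over $\hM_\gamma$ equals
\[
a(\gamma)\int_{G_\gamma\backslash G}f(b^{-1}\gamma b)\,d\dot b
\]
if $\gamma$ is essential, and it vanishes otherwise.
\end{lem}

\begin{proof}
Partition $G_\gamma\backslash G$ into countably many Borel sets $W$, each contained in the domain of a smooth section $b$ of $G\to G_\gamma\backslash G$. In the coordinates $(z,w)\mapsto z\,b(w)$, left invariance gives $dg=dz\,dm(w)$ for some smooth positive measure $m$.

The integrand of~\eqref{e:integral} is the product of a density along the leaves and the transverse measure $dg$. By Fubini's theorem, its integral over the part of $\hM_\gamma$ above $W$ is
\[
\int_Wf(g_w)\left(\int_{M_{\gamma,b(w)}}\omega_{\gamma,b(w)}\wedge j_{\phi_{g_w}}^*U\right)dm(w)\;,\qquad g_w=b(w)^{-1}\gamma\,b(w)\;,
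\]
where only the points with $g_w\in O$ are considered. The inner integral equals $a(\gamma)$ by (F.2) and Proposition~\ref{p:invariance}. If $a(\gamma)\ne0$, then $G_\gamma$ is unimodular, and $dm$ is the restriction of $d\dot b$. Now sum over the sets $W$.
\end{proof}

In particular, being essential depends only on the conjugacy class of $\gamma$ in $\Gamma$. So does the corresponding term, which is also independent of $\Lambda_\gamma$. Theorem~\ref{t:Selberg} follows from Proposition~\ref{p:integral} and Lemmas~\ref{l:finite} and~\ref{l:orbital}, using a partition of unity on $G$.

\section{Circle actions on fixed point cycles}

If $\gamma=\exp X$, then $\ell_\gamma$ is carried by closed orbits of the horizontal lift of $X$. But $\ell_\gamma$ does not depend on the logarithm $X$. The rest of Theorem~\ref{t:essential} is obtained by comparing different logarithms.

\subsection{Invariant representatives}

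Let $G'\to G_\gamma$ be a surjective covering homomorphism, and let $A\subset G'$ be the preimage of $\Gamma_\gamma$. Let $D':E\to G'$ be the pull-back of the bundle $D^{-1}(G_\gamma)\to G_\gamma$. Then $E\to M_\gamma$ is a principal covering with group $A$, and $D'$ is $A$-equivariant.

\begin{prop}\label{p:circle}
Let $X\in\fg_\gamma$ be such that $\alpha=\exp_{G'}X$ is central in $G'$ and projects to $\gamma$. Suppose that there is a homomorphism $\eta:A\to\Q$ with $\eta(\alpha)=1$. Then there are a closed oriented $d$-manifold $F$, an action of $\R/\Z$ on $F$ with generator $\zeta$, and a smooth map $r:F\to M_\gamma$ such that:
\begin{itemize}
\item[(a)] $r_*[F]=n\,\ell_\gamma$ for some integer $n>0$; and
\item[(b)] $(D'\circ\tilde r)_*\zeta=X$ for every local lift $\tilde r$ of $r$ to $E$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\xi$ be the horizontal lift of $X$ to $E$, and let $\psi_t$ be its flow. It commutes with $A$, and $D'(\psi_tx)=D'(x)\exp tX$. The map $\psi_1$ comes from an element $\varphi\in\Phi_\gamma$. Since $\alpha^{-1}\psi_1$ preserves the fibers of $D'$, the preimage of $j_\varphi^{-1}(\Delta_M)$ in $E$ is
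\[
Z=\{x\in E\mid\psi_1x=\alpha x\}\;.
\]
This set is invariant by $A$ and by the flow, and $A\backslash Z$ is compact.

We first remove multiply covered orbits by passing to a finite covering. Choose a relatively compact open set $C\subset E$ with $Z\subset AC$. Let $A_1$ be generated by $\alpha$ and the finitely many $\delta\in A$ with $\delta C\cap C\ne\emptyset$. Then $AC$ is the disjoint union of the open sets $\delta A_1C$, for $\delta\in A/A_1$. So $V=A_1\backslash A_1C$ is an open neighborhood of $A\backslash Z$ in $M_\gamma$, and $Z\cap A_1C$ is invariant by the flow.

As $A_1$ is finitely generated, $\eta(A_1)=\frac1n\Z$ for some $n>0$. Hence $A'=A_1\cap\eta^{-1}(\Z)$ has index $n$ in $A_1$ and contains $\alpha$. The open subset $V'=A'\backslash A_1C$ of $A'\backslash E$ is an $n$-fold covering of $V$. Let $Z'\subset V'$ be the preimage of $A\backslash Z$. It is a compact union of orbits of period $1$, none of them stationary because $X\ne0$. If one of them has least period $1/k$, then $\psi_{1/k}x=\delta x$ for some $x\in Z$ and $\delta\in A'$. Thus $\delta^k=\alpha$, and so $k\,\eta(\delta)=1$, giving $k=1$.

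Next we perturb the flow. Let $Y$ be a vector field on $A'\backslash E$, tangent to the leaves and compactly supported in $V'$. Let $\psi^Y_t$ be the flow on $E$ defined by $\xi+Y$. It commutes with $A'$, and it still covers the right translation by $\exp tX$. So we get a map
\[
j_Y:V'\to\fG\;,\qquad j_Y[x]=[\alpha^{-1}\psi^Y_1x,\,x]\;,
\]
where both points are projected to $\tM$. Note that $j_0$ is the composite of $V'\to M_\gamma$ and $j_\varphi$. At $x\in Z'$, the component of $\frac{d}{ds}j_{sY}(x)|_{s=0}$ normal to $\Delta_M$ is, up to sign,
\[
\int_0^1(\psi_{1-t})_*Y(\psi_tx)\,dt\in T_x\FF\;.
\]
Every $w\in T_x\FF$ is obtained in this way. Indeed, $t\mapsto\psi_tx$ embeds $\R/\Z$ in $V'$, so we can prescribe $Y(\psi_tx)=\chi(t)(\psi_{t-1})_*w$, where $\chi\in C_c^\infty(0,1)$ has integral $1$. By the compactness of $Z'$, a finite dimensional space $\mathcal Y$ of such fields suffices for all $x\in Z'$.

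Let $V_0$ be a relatively compact open neighborhood of $Z'$ in $V'$. For a small ball $\mathcal B\subset\mathcal Y$ around $0$, the map $(x,Y)\mapsto j_Y(x)$ is transverse to $\Delta_M$ on $V_0\times\mathcal B$, and it avoids $\Delta_M$ on $\partial V_0\times\mathcal B$. By Sard's theorem, $j_Y|_{V_0}$ is transverse to $\Delta_M$ for some $Y\in\mathcal B$. Let $F=V_0\cap j_Y^{-1}(\Delta_M)$, and let $r$ be its projection to $M_\gamma$. Property~(a) follows from (F.1) and (F.3).

Finally, $F$ is open and closed in the set $A'\backslash\{x\in E\mid\psi^Y_1x=\alpha x\}$, which is invariant by $\psi^Y_t$. So this flow preserves $F$. It has period $1$ on $F$ because $\alpha\in A'$, and it satisfies~(b).
\end{proof}

A homomorphism $\lambda:A\to\R$ defines a class $[\lambda]\in H^1(M_\gamma;\R)$. Its period is $\lambda(\delta)$ on a loop that lifts to a path from $x$ to $\delta x$ in $E$. By~(b), the orbits in $F$ lift to paths from $x$ to $\alpha x$. Averaging over the circle, we can therefore represent $r^*[\lambda]$ by a closed invariant form $\theta_\lambda$ with
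\begin{equation}\label{e:theta}
\theta_\lambda(\zeta)=\lambda(\alpha)\;.
\end{equation}

\subsection{Elliptic elements}

\begin{proof}[Proof of Theorem~\ref{t:essential}-(iv)]
Suppose that $\gamma$ is essential and $\langle\gamma\rangle$ is not discrete. Then $\gamma$ has infinite order, and $\langle\gamma\rangle$ is relatively compact by Weil's lemma on monothetic groups. So $\gamma$ lies in a maximal compact subgroup $G_0$ of $G$. Since $G$ retracts by deformation to $G_0$, this group is connected and simply connected, and hence it has finite center. Take a maximal torus $T$ of $G_0$ containing $\gamma$, with Lie algebra $\mathfrak t\subset\fg_\gamma$.

The operator $\Ad_\gamma$ on $\fg\otimes\C$ is diagonalizable. It has infinite order because the center of $G_0$ is finite. So one of its eigenvalues is not a root of unity. The determinant on the corresponding eigenspace is a homomorphism $\Gamma_\gamma\to\C^*$ that maps $\gamma$ to an element of infinite order. As $\Q$ is divisible, we get a homomorphism $\eta:\Gamma_\gamma\to\Q$ with $\eta(\gamma)=1$.

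For $X\in\mathfrak t$, the left invariant form $\iota_X\Lambda_\gamma$ is closed because $G_\gamma$ is unimodular. It induces a closed $(d-1)$-form $\omega_X$ on $M_\gamma$. Consider the linear function
\[
I:\mathfrak t\to\R\;,\qquad I(X)=\bigl\langle[\eta]\smile[\omega_X],\ell_\gamma\bigr\rangle\;.
\]
If $\exp X=\gamma$, apply Proposition~\ref{p:circle} with $G'=G_\gamma$. The form $\theta_\eta\wedge r^*\omega_\gamma$ vanishes, since its degree is $d+1$. Contracting with $\zeta$, and using (b) and~\eqref{e:theta}, we get
\[
r^*\omega_\gamma=\theta_\eta\wedge r^*\omega_X\;.
\]
By~(a), integration over $F$ gives $a(\gamma)=I(X)$.

The solutions of $\exp X=\gamma$ in $\mathfrak t$ form a coset of a lattice that spans $\mathfrak t$. A linear function that is constant on such a coset is zero. So $a(\gamma)=0$, a contradiction.
\end{proof}

\subsection{Abelian centralizers}

\begin{proof}[Proof of Theorem~\ref{t:essential}-(v)]
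Take $G'=\fg_\gamma$ with the exponential map, so that $A=\exp^{-1}(\Gamma_\gamma)\subset\fg_\gamma$. The classifying map of the covering $E\to M_\gamma$ sends $\ell_\gamma$ to an element
\[
\bar\ell\in H_d(A;\Q)=\textstyle\bigwedge^d_\Q(A\otimes\Q)\;.
\]
For homomorphisms $\lambda_i:A\to\R$, we have
\[
\bigl\langle[\lambda_1]\smile\dots\smile[\lambda_d],\ell_\gamma\bigr\rangle=(\lambda_1\wedge\dots\wedge\lambda_d)(\bar\ell)\;.
\]
If $\lambda$ is the restriction of a linear form on $\fg_\gamma$, then $[\lambda]$ is represented by the differential of $\lambda\circ D'$. It follows that $a(\gamma)=\Lambda_\gamma(\bar\ell)$.

Let $X\in\fg_\gamma$ be nonzero with $\exp X=\gamma$. Since $A$ is abelian and torsion free, Proposition~\ref{p:circle} applies with $\alpha=X$. For any $\lambda_0,\dots,\lambda_d$, contract the zero form $\theta_{\lambda_0}\wedge\dots\wedge\theta_{\lambda_d}$ with $\zeta$, and integrate over $F$. By~\eqref{e:theta},
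\[
\sum_{i=0}^d(-1)^i\lambda_i(X)\,(\lambda_0\wedge\dots\wedge\widehat{\lambda_i}\wedge\dots\wedge\lambda_d)(\bar\ell)=0\;.
\]
This means that $X\wedge\bar\ell=0$.

These vectors $X$ generate the preimage of $\langle\gamma\rangle$ in $\fg_\gamma$, which is a free abelian group with a finite basis $X_1,\dots,X_k$. So $X_i\wedge\bar\ell=0$ for all $i$, and hence $\bar\ell$ is divisible by $X_1\wedge\dots\wedge X_k$. Therefore $a(\gamma)$ is a rational linear combination of numbers
\[
\Lambda_\gamma(X_1,\dots,X_k,Y_{k+1},\dots,Y_d)\;,\qquad Y_i\in A\;.
\]
When such a number is nonzero, its arguments generate a lattice of $\fg_\gamma$ that contains the kernel of $\exp$. The image of this lattice is a uniform lattice of $G_\gamma$, containing $\gamma$ and contained in $\Gamma$. Its covolume is the absolute value of that number.
\end{proof}

\section{The generic Lefschetz trace formula}

Let $\phi$ be a local representation on $O$.

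\begin{lem}\label{l:generic}
There are transverse local representations on $O$ arbitrarily $C^\infty$ close to $\phi$ on compact sets.
\end{lem}

\begin{proof}
Take vector fields $Y_1,\dots,Y_n$ tangent to the leaves that span $T\FF$. For $s\in\R^n$, let $\tau_s$ be the composite of their flows at times $s_1,\dots,s_n$. Each $\tau_s\circ\phi$ is a local representation. For $s$ in a small ball, $s\mapsto\tau_s(y)$ is a submersion into $L_y$ for every $y\in M$. By~\eqref{e:lift}, $g\mapsto\tau_s\phi_g(x)$ is transverse to the leaves. So $(g,s)\mapsto\tau_s\phi_g(x)$ is a submersion into $M$ for every $x$. By Sard's theorem, $\tau_s\circ\phi$ is transverse for almost every small $s$.
\end{proof}

The map $i:c^{-1}(O)\to M\times O$, $i[\gamma,x]=(\pi x,c[\gamma,x])$, is an injective immersion. By~\eqref{e:lift}, it restricts to a bijection of $J^{-1}(\Delta_M)$ onto $\Fix(\phi)$.

\begin{lem}\label{l:transverse}
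The representation $\phi$ is transverse if and only if $J$ is transverse to $\Delta_M$.
\end{lem}

\begin{proof}
Transversality of $\phi$ at a fixed point $(\pi x,g)$ means that $\mathcal L=\phi_*-\pr_{1*}$ maps onto $T_{\pi x}M$. Near that point, the fixed point equation is $\gamma^{-1}\tilde\phi_gx=x$ for some $\gamma\in\Gamma$. Applying $D$, we get $\gamma^{-1}D(x)g=D(x)$, a regular equation with solution $g=c[\gamma,x]$. So $\mathcal L$ is surjective modulo $T\FF$, and $\mathcal L^{-1}(T\FF)$ is the image of $i_*$. Hence $\mathcal L$ is surjective just when $\mathcal L\circ i_*$ maps onto $T\FF$. Up to sign, $\mathcal L\circ i_*$ is the component of $J_*$ normal to $\Delta_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
The first assertion is Lemma~\ref{l:generic}. Let $\phi$ be transverse. By Lemma~\ref{l:transverse}, $J^{-1}(\Delta_M)$ is an oriented $q$-manifold, which $i$ identifies with $\Fix(\phi)$.

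For $s\ge1$, let $U_s$ be the pull-back of $U$ by the dilation $v\mapsto sv$ of $T\FF$. Formula~\eqref{e:integral} holds with every $U_s$, and its integrands are supported in a fixed compact set by Lemma~\ref{l:J}. By transversality, $J^*U_s$ converges to the current of integration over $J^{-1}(\Delta_M)$ as $s\to\infty$. So
\[
\langle\Ldis,f\rangle=\int_{\Fix(\phi)}(f\circ\pr_2)\,\pr_1^*\omega_\Lambda\;.
\]
Along a leaf, the component of $J_*$ normal to $\Delta_M$ is $\id-\phi_{g*}:T_x\FF\to T_x\FF$. Hence $\pr_1^*\omega_\Lambda$ vanishes on $\Fix(\phi)$ exactly at the points that are not leafwise simple. At the other points, its sign with respect to the orientation is $\epsilon$. This gives the stated formula.
\end{proof}

\section{Examples}

\subsection{Discrete holonomy groups}

If $\Gamma$ is discrete, then $\FF$ is given by a fiber bundle over $\Gamma\backslash G$. For $\varphi\in\Phi_\gamma$, let $L(\gamma)$ be the ordinary Lefschetz number of $\gamma^{-1}\tilde\varphi$ on the closed manifold $D^{-1}(e)$. The same number is obtained on $D^{-1}(z)$ for all $z\in G_\gamma$, as we see by conjugating with an element of $\Phi_z$. So~\eqref{e:a} gives
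\[
a(\gamma)=L(\gamma)\,\vol(\Gamma_\gamma\backslash G_\gamma)\;.
\]
Thus a formula like that of \cite[Section~10.3]{AK} holds for every such bundle, flat or not, with no condition on the fixed points.

\subsection{A foliation with no simple representation}\label{ss:nonsimple}

Let $k$ be a totally real cubic field. Take a quadratic form $Q$ over $k$, in five variables, with signatures $(3,2)$, $(4,1)$ and $(5,0)$ at the three real places. It is anisotropic. So a subgroup $\Gamma_1$ of finite index in $\SO(Q,\mathcal O_k)$ is an irreducible uniform lattice of $\SO_0(3,2)\times\SO_0(4,1)$, and it projects injectively and densely to the first factor \cite[Chapter~5]{Morris}.

Let $G$ be the universal covering group of $\SO_0(3,2)$, and let $\Gamma\subset G$ be the preimage of this projection. It acts on the hyperbolic space $\mathbb H^4$ through $\Gamma_1$. The closed manifold
\[
M=\Gamma\backslash(G\times\mathbb H^4)
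\]
has a Lie $G$-foliation with dense leaves isometric to $\mathbb H^4$, and $\Phi_g$ is represented by $\phi_g[x,y]=[xg,y]$.

Let $z$ belong to the infinite kernel of $G\to\SO_0(3,2)$. Then $z^{-1}\tilde\phi_z=\id$, and so $a(z)=a(e)$. This number is nonzero because the Euler form of $\mathbb H^4$ is a nonzero constant multiple of its volume form. Hence $\Ldis$ has an atom at $z$.

\begin{prop}
Every $\varphi\in\Phi_z$ has a fixed point that is not leafwise simple.
\end{prop}

\begin{proof}
Otherwise $j_\varphi^{-1}(\Delta_M)$ is a closed $q$-manifold in $M_z=M$, transverse to $\FF$. It is nonempty because $a(z)\ne0$. Let $S$ be a component of its preimage in $\tM$, and let $\Gamma_0\subset\Gamma$ be the stabilizer of $S$. The map $D:S\to G$ is a local diffeomorphism. The pull-back of a left invariant metric is complete, because $\Gamma_0\backslash S$ is compact. So $D|_S$ is a covering map, and hence a diffeomorphism. Thus $\Gamma_0$ is a uniform lattice of $G$.

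The group $G$ has property~(T). Therefore so does $\Gamma_0$, and it fixes a point of $\mathbb H^4$ \cite[Sections~1.7, 2.7 and~3.5]{BHV}. Hence the representation of $\Gamma_0$ on $k^5$ is not absolutely irreducible. At the place of signature $(3,2)$, this contradicts the Borel density theorem \cite{Borel}, by which an irreducible finite dimensional complex representation of $G$ remains irreducible on a lattice.
\end{proof}

So the hypothesis of \cite[Theorem~1.3]{AK} fails for every local representation around any of these atoms.

\subsection{The traces in each degree}

\begin{proof}[Proof of Proposition~\ref{p:conjecture}]
Let $\Sigma$ be a closed oriented surface of genus two, and let $N=\Sigma\times S^1$. Write $T^q=\R^q/\Z^q$. Let $h:\pi_1(N)\to T^q$ be the product of homomorphisms $\pi_1(\Sigma)\to T^1$ and $\Z\to T^{q-1}$ with dense images. The suspension $M=\widetilde N\times_hT^q$ has a Lie $\R^q$-foliation with dense leaves of dimension $3$. The translations of $T^q$ represent $\Phi$, and they are isometries of a locally product metric.

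By Fourier expansion on $T^q$, the leafwise complex splits into the de~Rham complexes of $N$ with coefficients in flat unitary line bundles $E_n$, $n\in\Z^q$. These bundles are given by the characters of $T^q$ composed with $h$. An element $t\in\R^q$ acts on the $n$th summand as $e^{2\pi i\langle n,t\rangle}$. Hodge theory on $N$ gives
\[
\Tr^1_{\mathrm{dis}}(\FF)=\sum_{n\in\Z^q}\dim H^1(N;E_n)\,e^{2\pi i\langle n,t\rangle}\;.
\]
Write $n=(n_1,n')$. By density, $E_n$ has trivial holonomy on $\Sigma$ only when $n_1=0$, and on $S^1$ only when $n'=0$. By the K\"unneth formula, $\dim H^1(N;E_n)$ is $0$ if $n'\ne0$, it is $2$ if $n'=0$ and $n_1\ne0$, and it is $5$ if $n=0$. Poisson summation yields
\[
\Tr^1_{\mathrm{dis}}(\FF)=3+2\sum_{m\in\Z}\delta(t_1-m)\;,
\]
which is singular along the hyperplane $t_1=0$.
\end{proof}

\end{document}
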